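# The sharp range of data for the Neumann problem and the fractional $p$-Laplacian on unbounded metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capogna, Gibara, Korte and Shanmugalingam proved that the Neumann problem for the Cheeger $p$-Laplacian on an unbounded uniform domain, and the induced equation $(-\Delta_p)^\theta u=f$ on its boundary, are well posed for mean-zero data in a weighted $L^{p'}$ space. They asked whether the weight can be removed. We show that it can always be removed for integrable mean-zero data. For non-integrable data we show that the $p$-Laplacian is a homeomorphism between two spaces of critical Morrey type. As a consequence, the problem is well posed in all of $L^{p'}$, for every domain with Ahlfors $Q$-regular boundary, if and only if $Q\ge\theta pp'$. Below this threshold we construct domains in which continuous dependence fails and, when $p=2$, some datum has no solution at all.

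## 1. Introduction

### 1.1. Setting

Fix $1<p<\infty$ and $0<\theta<1$. Put $p'=p/(p-1)$ and $\Theta=p(1-\theta)$. We use the hypotheses of [1].

- **(H0)** $\Omega$ is a uniform domain in its completion $X$. Its boundary $Z=X\setminus\Omega$ is unbounded.
- **(H1)** $(X,d,\mu)$ is doubling and supports a $p$-Poincaré inequality.
- **(H2)** $Z$ is uniformly perfect and carries a measure $\nu$ with $\nu(B(z,r))\approx r^{-\Theta}\mu(B(z,r))$ for all $z\in Z$ and $r>0$.

Fix a Cheeger gradient $\nabla$ and a point $x_0\in Z$. Write $B_R=B(x_0,R)$ and $A(\xi)=|\xi|^{p-2}\xi$. The $\mu$-mean of $g$ over $B$ is $(g)_B$. Unmarked integrals and norms refer to $\mu$. The space $D^{1,p}$ consists of the $u\in N^{1,p}_{\rm loc}(X)$ with $|\nabla u|\in L^p$.

For a linear functional $f$ on ${\rm Lip}_c(X)$ and a ball $B$, put
$$\|f\|_{*,B}=\sup\{\langle f,\phi\rangle:\ \phi=0\text{ off }B,\ \|\nabla\phi\|_p\le1\},\qquad \|f\|_*=\sup_B\|f\|_{*,B}.$$
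Let $D^*=\{f:\|f\|_*<\infty\}$. A function $f$ on $Z$ acts by $\langle f,\phi\rangle=\int_Zf\phi\,d\nu$.

A *solution* of $-\Delta_pu=f$ is a function $u\in N^{1,p}_{\rm loc}(X)$ such that
$$\int A(\nabla u)\cdot\nabla\phi=\langle f,\phi\rangle\qquad\text{for all }\phi\in{\rm Lip}_c(X).\tag{N}$$
By density, (N) extends to compactly supported $\phi\in N^{1,p}(X)$. When $f$ is a function on $Z$, (N) is the Neumann problem in $\Omega$. The fractional $p$-Laplacian of [1] is the associated Dirichlet-to-Neumann map.

### 1.2. Previous results

The main theorem of [1], which extends the bounded case [3], gives existence, uniqueness and stability of solutions in $D^{1,p}$. It assumes that $f\in L^1(\nu)\cap L^{p'}(\nu)$, that $\int f\,d\nu=0$, and that
$$\int_Z|f|^{p'}J\,d\nu<\infty,\qquad J(z)=d(z,x_0)^{\theta p'}\,\nu\big(B(x_0,d(z,x_0))\big)^{p'/p}.$$
Whether solutions still exist for $f\in L^{p'}(\nu)$ is posed there as an open problem.

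For bounded domains, data in the dual of the energy space are treated in [4]. Later papers obtain the sharp local Hölder exponent [2] and treat the Dirichlet problem on unbounded domains [6]. I know of no later work that removes the weight.

In Euclidean domains there is a classical theory of $L^1$ and measure data [7, 8]. On $\mathbb R^n$, Phuc and Verbitsky [9] prove uniqueness of reachable solutions for nonnegative measures that have finite Wolff potential and do not charge sets of capacity zero.

Any positive answer for all of $L^{p'}(\nu)$ must allow infinite energy. Indeed, suppose every $f\in L^{p'}(\nu)$ had a solution in $D^{1,p}$. The Banach–Steinhaus theorem would give $\|\phi\|_{L^p(\nu)}\le C\|\nabla\phi\|_p$ on ${\rm Lip}_c(X)$. For a cutoff of $B_R$ this reads $\nu(B_R)\le CR^{-\theta p}\nu(B_R)$, which fails for large $R$.

### 1.3. New results

Put
$$\mathcal D(u,v)=(A(\nabla u)-A(\nabla v))\cdot\nabla(u-v)\ge0.$$
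Call $q\in(1,\infty)$ *admissible* if, for each ball $B$, we have $\|\phi\|_{L^{q'}(\nu)}\le C_B\|\nabla\phi\|_p$ for all Lipschitz $\phi$ vanishing off $B$. The exponent $q=p'$ is always admissible, by (2.1) below. Define
$$\mathcal T=\Big\{u\in N^{1,p}_{\rm loc}(X):\ \int_{\{|u|<k\}}|\nabla u|^p=o(k)\text{ as }k\to\infty\Big\}\supset D^{1,p}.$$

**Theorem A (no weight is needed).** *Let $q$ be admissible. For every $f\in L^1(\nu)\cap L^q_{\rm loc}(\nu)$ with $\int f\,d\nu=0$, problem (N) has a solution $u_f\in\mathcal T$. It is unique in $\mathcal T$ up to a constant. For all $t_1<t_2$,*
$$\int_{\{t_1<u_f-u_g<t_2\}}\mathcal D(u_f,u_g)\le(t_2-t_1)\,\|f-g\|_{L^1(\nu)}.\tag{1.1}$$
*The map $f\mapsto\nabla u_f$ is continuous from $L^1\cap L^q_{\rm loc}$ to $L^p_{\rm loc}$.*

The solutions of [1] lie in $\mathcal T$, so they coincide with these.

Next we drop both integrability and the mean-zero condition. For a ball $B$ of radius $r$, set
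$$h(B)=\mu(B)/r^p,\qquad H(R)=h(B_R)\approx R^{-\theta p}\nu(B_R).$$
Define the scale-invariant norms
$$\|G\|_{\mathcal M}=\sup_B\frac{\|G\|_{L^p(B)}}{h(B)^{1/p}},\qquad \|f\|_{\mathcal N}=\sup_B\frac{\|f\|_{*,B}}{h(B)^{1/p'}}.$$
Let $\mathcal Y$ be the closure of $D^*$ in the sum space $D^*+\mathcal N$. Let $\mathcal X$ consist of the $u\in N^{1,p}_{\rm loc}(X)$ for which $|\nabla u|$ lies in the closure of $L^p$ in $L^p+\mathcal M$, with $\|u\|_{\mathcal X}=\||\nabla u|\|_{L^p+\mathcal M}$. In both cases, membership means that the second summand can be made arbitrarily small.

**Theorem B (the critical class).** *Assume that $H(R)\to\infty$. Then $-\Delta_p:\mathcal X/\mathbb R\to\mathcal Y$ is a homeomorphism, and*
$$\|u\|_{\mathcal X}^{p-1}\approx\|\Delta_pu\|_{\mathcal Y}$$
*with structural constants. Moreover, there is a structural $\gamma>0$ such that every solution with $f\in\mathcal Y$ and $\liminf_{R\to\infty}R^{-\gamma}(|u|)_{B_R}=0$ belongs to $\mathcal X$.*

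The proof uses only (H1), so Theorem B also applies to $-\Delta_pu=f$ on $\mathbb R^n$ with $p<n$. The data may change sign, and their Wolff potential is not assumed finite. The main difficulty is uniqueness, since the difference of two solutions is not known to have finite energy. We prove it by a De Giorgi iteration for that difference.

For $b\ge0$, let $L^q_b$ be the space with norm $\|(1+d(\cdot,x_0))^bf\|_{L^q(\nu)}$. Call $Z$ *$Q$-regular* if $\nu(B(z,r))\approx r^Q$.

**Theorem C (Lebesgue data).**

1. *If $\nu(B(z,r))\ge cr^{\theta pp'}$ for all $z\in Z$ and $r\ge1$, then $L^{p'}(\nu)\hookrightarrow\mathcal Y$, and Theorem B applies.*
2. *Let $Z$ be $Q$-regular, $b\ge 0$, $1<q<\infty$ and $1/q\le1/p'+\theta/Q$. Then $q$ is admissible.*
   - *If $Q>\theta p$ and $b+Q/q\ge\theta p$, then $L^q_b\hookrightarrow\mathcal Y$, and Theorem B applies.*
   - *If $b+Q/q>Q$, then $L^q_b\hookrightarrow L^1(\nu)$, and Theorem A applies to mean-zero data.*

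**Theorem D (sharpness).** *Let $Q>0$, $b\ge0$ and $1<q<\infty$ satisfy $b+Q/q<\min\{Q,\theta p\}$. There is a space satisfying (H0)–(H2), with $Q$-regular boundary and a choice of Cheeger gradient, that has the following properties.*

1. *There are a ball $B$ and bounded, compactly supported, mean-zero data $f_m\to0$ in $L^q_b$ such that every choice of solutions $u_m$ satisfies $\int_B|\nabla u_m|^p\to\infty$.*
2. *If $p=2$, there is an $f\in L^q_b$ for which (N) has no solution.*

In the $Q$-regular case, the hypothesis of [1] is $q=p'$ and $b+Q/q=Q+\theta$. Theorems C and D show that the true threshold for $b+Q/q$ is $\min\{Q,\theta p\}$. Taking $b=0$ and $q=p'$ gives the following.

**Corollary.** *Problem (N) has a solution depending continuously on $f\in L^{p'}(\nu)$, in every space with $Q$-regular boundary, if and only if $Q\ge\theta pp'$.*

Here continuity refers to $\nabla u\in L^p_{\rm loc}$. Section 6 transfers the positive results to $(-\Delta_p)^\theta$.

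Sharpness refers to the class of all spaces satisfying (H0)–(H2); a particular space may allow more data. I do not decide whether Theorem D(2) holds for $p\ne2$, or what happens at the weighted endpoint $b+Q/q=Q\le\theta p$. Neither question affects the Corollary.

## 2. Preliminaries

For $B=B(x,r)$, put
$$e_u(x,r)=r\,(|\nabla u|^p)_B^{1/p},\qquad n_f(x,r)=\big(h(B)^{-1/p'}\|f\|_{*,B}\big)^{1/(p-1)}.$$
We use the following known facts.

**(P1)** [10–13] The space $X$ is proper and connected. The gradient is linear, local and closed, obeys the product and chain rules, and has length comparable to the minimal $p$-weak upper gradient. Compactly supported Lipschitz functions are dense in $N^{1,p}_0(B)$. Bounded sequences in $N^{1,p}_{\rm loc}$ are precompact in $L^p_{\rm loc}$. For some $Q_\mu$, we have $\mu(B(y,r))\ge c(r/R)^{Q_\mu}\mu(B(x,R))$ whenever $y\in B(x,R)$ and $r\le R$.

**(P2)** [11, 13, 14] There are $\lambda\ge1$, $\chi>1$ and $s\in(\max\{1,p-1\},p)$ such that
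$$(|u-(u)_B|)_B\le Cr(|\nabla u|^s)_{\lambda B}^{1/s},\qquad (|u-(u)_B|^p)_B^{1/p}\le Ce_u(x,\lambda r).$$
For $u\in N^{1,p}_0(B)$ we also have $(|u|^{\chi p})_B^{1/\chi p}\le Ce_u(x,r)$.

**(P3)** [15; see also 2] There is $\alpha>0$ such that $e_v(x,\tau r)\le C\tau^\alpha e_v(x,r)$ whenever $v$ is $p$-harmonic in $B(x,r)$ and $0<\tau\le1$.

**(P4)** [5] For $\phi\in D^{1,p}$, the trace $T\phi$, defined $\nu$-a.e. by Lebesgue points, satisfies
$$[T\phi]_\theta^p:=\iint\frac{|T\phi(z)-T\phi(z')|^p}{d(z,z')^{\theta p}\,\nu(B(z,d(z,z')))}\,d\nu\,d\nu\le C\|\nabla\phi\|_p^p.$$

Suppose $B$ has radius $r$ and meets $Z$. By uniform perfectness there is a ball $B'$ of radius $r$, centred on $Z$, at distance comparable to $r$ from $B$. Restricting the double integral to $B\times B'$ gives
$$\|T\phi\|_{L^p(\nu)}\le Cr^\theta\|\nabla\phi\|_p\qquad(\phi\in N^{1,p}_0(B)).\tag{2.1}$$
If $q$ is admissible and $f\in L^q_{\rm loc}(\nu)$, it follows that the right side of (N) extends to compactly supported $\phi\in N^{1,p}$ as $\int f\,T\phi\,d\nu$.

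With $G=|\nabla u|+|\nabla v|$ and $w=u-v$, we have the standard inequalities
$$\mathcal D(u,v)\ge cG^{p-2}|\nabla w|^2,\qquad |\nabla w|^p\le\varepsilon G^p+C_\varepsilon\mathcal D(u,v).\tag{2.2}$$

Let $\eta_R=\min\{1,(2-d(\cdot,x_0)/R)_+\}$ and $\phi^R=\eta_R\,(\phi-(\phi)_{B_{2R}})$. By (P2),
$$\|\nabla\phi^R\|_p\le C\|\nabla\phi\|_{L^p(B_{2\lambda R})},\qquad\|\phi^R\|_\infty\le2\|\phi\|_\infty.\tag{2.3}$$
Since $\nabla\phi^R=\nabla\phi$ on $B_R$, we get $\nabla\phi^R\rightharpoonup\nabla\phi$ in $L^p$ for every $\phi\in D^{1,p}$.

By the Hahn–Banach theorem, each $f\in D^*$ has the form $\langle f,\phi\rangle=\int F\cdot\nabla\phi$ with $\|F\|_{p'}=\|f\|_*$. We write $f=-\operatorname{div}F$. The gradients of $D^{1,p}$ functions form a closed subspace of $L^p$. Minimizing $\int(\frac1p|\nabla u|^p-F\cdot\nabla u)$ therefore shows that **every $f\in D^*$ has a solution in $D^{1,p}$.**

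**Lemma 2.1.** *If $-\Delta_pu=f$ and $\delta>0$, then*
$$e_u(x,r)\le C_\delta(|u|^\delta)_{B(x,2r)}^{1/\delta}+C_\delta\, n_f(x,2r).$$

*Proof.* Rescale so that $r=1$ and $\mu(B(x,2))=1$. Let $\eta$ be a Lipschitz cutoff between $B(x,1)$ and $B(x,2)$. Choose $m\ge2$ so large that
$$\frac{1-1/m}{\chi p}+\frac1{m\delta}\le\frac1p.$$
Put $I_1=\|\eta^m\nabla u\|_p$, $I_0=\|\eta^{m-1}u\|_p$ and $n=n_f(x,2)$.

Testing with $\eta^{mp}u$ gives $I_1^p\le CI_1^{p-1}I_0+Cn^{p-1}(I_1+I_0)$, so $I_1\le C(I_0+n)$. By (P2), $\|\eta^mu\|_{\chi p}\le C(I_0+n)$. Since $\eta^{m-1}|u|=(\eta^m|u|)^{1-1/m}|u|^{1/m}$, Hölder's inequality gives
$$I_0\le C(I_0+n)^{1-1/m}\|u\|_{L^\delta(B(x,2))}^{1/m}.$$
Young's inequality finishes the proof. ∎

**Lemma 2.2.** *Let $-\Delta_pu_i=f_i$. Suppose that, for every ball $B$, $\|f_i-f\|_{*,B}\to0$ and $\sup_i\|\nabla u_i\|_{L^p(B)}<\infty$. Then, after subtracting constants, a subsequence converges in $N^{1,p}_{\rm loc}$ to a solution with datum $f$.*

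*Proof.* By (P1) and (P2), we may assume that $(u_i)$ converges in $L^p_{\rm loc}$. For $0\le\eta\in{\rm Lip}_c$,
$$\int\eta\,\mathcal D(u_i,u_j)=\langle f_i-f_j,\eta(u_i-u_j)\rangle-\int(u_i-u_j)(A(\nabla u_i)-A(\nabla u_j))\cdot\nabla\eta\to0.$$
By (2.2), $(\nabla u_i)$ is Cauchy in $L^p_{\rm loc}$. ∎

## 3. Proof of Theorem A

We combine the truncation method of [7, 8] with the cutoffs (2.3). Write $[t]_k=\max\{-k,\min\{t,k\}\}$.

**Stability and uniqueness.** Let $u,v\in\mathcal T$ be solutions with data $f,g$. Put
$$W=A(\nabla u)-A(\nabla v),\qquad S_k=(1-\max\{|u|,|v|\}/k)_+.$$
Then $S_k\uparrow1$, $S_kW\in L^{p'}$, and
$$\int|W||\nabla S_k|\le\frac Ck\int_{\{|u|,|v|<k\}}(|\nabla u|^p+|\nabla v|^p)=o(1).$$
For bounded $\phi\in D^{1,p}$, test the difference of the equations with $S_k\phi^R$ and let $R\to\infty$. This gives
$$\int S_kW\cdot\nabla\phi\le2\|\phi\|_\infty\Big(\|f-g\|_{L^1(\nu)}+\int|W||\nabla S_k|\Big).\tag{3.1}$$
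Take
$$\phi=\Big[[u]_k-[v]_k-\tfrac{t_1+t_2}2\Big]_{(t_2-t_1)/2}.$$
The left side of (3.1) becomes $\int_{\{t_1<u-v<t_2\}}S_k\mathcal D(u,v)$. Monotone convergence gives (1.1). If $f=g$, then $\nabla u=\nabla v$.

**A local bound.** Taking $v=0$ gives $\|\nabla[u-c]_k\|_p^p\le2k\|f\|_{L^1(\nu)}$ for every $c$. Let $c$ be a median of $u$ on a ball $B$. Then $[u-c]_k$ has median zero, so (P2) yields
$$\frac{\mu(B\cap\{|u-c|\ge k\})}{\mu(B)}\le Ck^{1-p}\,\frac{\|f\|_{L^1(\nu)}}{h(B)}.$$
Lemma 2.1 with $\delta=(p-1)/2$ now gives
$$e_u(x,r)\le C\big(\|f\|_{L^1(\nu)}/h(B(x,r))\big)^{1/(p-1)}+Cn_f(x,2r).\tag{3.2}$$

**Existence.** Let $f_i=f1_{B_i}-c_i1_{B_1}$, with $c_i$ chosen so that $\int f_i\,d\nu=0$. Then $c_i\to0$, so $f_i\to f$ in $L^1\cap L^q_{\rm loc}$. For $R\ge i$ we have $\langle f_i,\phi\rangle=\langle f_i,\phi^R\rangle$. Hence $f_i\in D^*$ by (2.3), and $f_i$ has a solution $u_i\in D^{1,p}$.

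By (3.2) and Lemma 2.2, we may assume that $u_i\to u$ in $N^{1,p}_{\rm loc}$, where $-\Delta_pu=f$. We may also assume that the functions and their gradients converge almost everywhere.

Test the equation for $u_i$ with $([u_i]_k)^R$, write $f_i=f_j+(f_i-f_j)$, and let $R\to\infty$:
$$\|\nabla[u_i]_k\|_p^p\le C\|f_j\|_*\|\nabla[u_i]_k\|_p+2k\|f_i-f_j\|_{L^1(\nu)}.$$
Young's inequality and Fatou's lemma give
$$\int_{\{|u|<k\}}|\nabla u|^p\le C\|f_j\|_*^{p'}+Ck\|f-f_j\|_{L^1(\nu)}.$$
Since $j$ is arbitrary, $u\in\mathcal T$.

**Continuity.** Let $f_i\to f$ be any convergent sequence of mean-zero data. By (3.2) and Lemma 2.2, the sequence $(u_{f_i})$ is precompact in $N^{1,p}_{\rm loc}/\mathbb R$. By (1.1) and Fatou's lemma, every limit point $u$ satisfies $\mathcal D(u,u_f)=0$. Hence $\nabla u=\nabla u_f$. ∎

## 4. Proof of Theorem B

Throughout this section $H(R)\to\infty$. The definitions then give, as $R\to\infty$,
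$$e_u(x_0,R)\to0\quad(u\in\mathcal X),\qquad n_f(x_0,R)\to0\quad(f\in\mathcal Y).\tag{4.1}$$

### 4.1. A priori estimates

The first lemma is a Campanato-type comparison, as in [2], iterated towards large scales.

**Lemma 4.1.** *There is a structural $\tau\in(0,1/2)$ such that every solution satisfies*
$$e_u(x,\tau r)\le\tfrac12e_u(x,r)+Cn_f(x,r).\tag{4.2}$$
*Define $\gamma$ by $\tau^\gamma=1/2$. If $\liminf_{R\to\infty}R^{-\gamma}e_u(x_0,R)=0$, then*
$$e_u(x_0,r)\le C\sup_{R\ge r}n_f(x_0,R)\qquad\text{for all }r>0.\tag{4.3}$$

*Proof.* Let $v$ be the $p$-harmonic function in $B=B(x,r)$ with $u-v\in N^{1,p}_0(B)$. Then $\|\nabla v\|_{L^p(B)}\le\|\nabla u\|_{L^p(B)}$, and
$$\int_B\mathcal D(u,v)=\langle f,u-v\rangle\le2\|f\|_{*,B}\|\nabla u\|_{L^p(B)}.$$
By (2.2) and Young's inequality, $e_{u-v}(x,r)\le\varepsilon e_u(x,r)+C_\varepsilon n_f(x,r)$. With (P3), this gives
$$e_u(x,\tau r)\le(C\tau^\alpha+C_\tau\varepsilon)e_u(x,r)+C_\tau C_\varepsilon n_f(x,r).$$
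Choose $\tau$ and then $\varepsilon$ to obtain (4.2).

Iterating (4.2) gives
$$e_u(x_0,r)\le2^{-j}e_u(x_0,\tau^{-j}r)+C\sup_{R\ge r}n_f(x_0,R).$$
By doubling and the growth hypothesis, the first term tends to zero along a subsequence. ∎

**Lemma 4.2.** *Suppose that $e_u(x_0,R)\to0$ and*
$$-\Delta_pu=f=-\operatorname{div}F+g,\qquad F\in L^{p'},\quad\|g\|_{\mathcal N}\le\varepsilon^{p-1}.$$
*Put $\sigma=|F|^{p'}\mu$. There is a set $E$ with*
$$\||\nabla u|1_{X\setminus E}\|_{\mathcal M}\le C\varepsilon,\qquad\int_E|\nabla u|^p\le C\sigma(X).$$
*Moreover, for each $R$ there is $R'$ such that*
$$\int_{E\setminus B_{R'}}|\nabla u|^p\le C\sigma(X\setminus B_R).$$
*The radius $R'$ depends only on the space, $R$, $\varepsilon$ and an upper bound for $\sigma(X)$.*

*Proof.* For $B=B(x,r)$, (4.2) gives
$$e_u(x,\tau r)\le\tfrac12e_u(x,r)+C_0\varepsilon+C_0(\sigma(B)/h(B))^{1/p}.\tag{4.4}$$
Let $E=\{x:\sup_re_u(x,r)>4C_0\varepsilon\}$. A ball of radius $r$ containing a point $x\notin E$ lies in $B(x,2r)$. This proves the first estimate.

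Let $x\in E$. Since $e_u(x,r)\to0$ as $r\to\infty$, the set $\{r:e_u(x,r)>4C_0\varepsilon\}$ is bounded. Choose $r_x$ larger than its supremum and such that $\tau r_x$ belongs to it. Put $B^x=B(x,r_x)$. Then (4.4) gives
$$\varepsilon^ph(B^x)\le\sigma(B^x).$$
Since also $e_u(x,5r_x)\le4C_0\varepsilon$, we obtain
$$\int_{5B^x}|\nabla u|^p\le C\varepsilon^ph(B^x)\le C\sigma(B^x).\tag{4.5}$$

If $B^x$ meets $B_R$ and $r_x\ge R$, then $H(r_x)\le Ch(B^x)\le C\varepsilon^{-p}\sigma(X)$. So the radii of all balls $B^x$ that meet $B_R$ are bounded by some $r^*$.

We may therefore apply the $5r$-covering lemma to any bounded part of $E$. Summing (4.5) and exhausting $E$ proves the second estimate. If $x\notin B_{R+r^*}$, then $B^x$ misses $B_R$. The same covering argument proves the third estimate with $R'=R+r^*$. ∎

### 4.2. Uniqueness

**Proposition 4.3.** *Let $u,v\in\mathcal X$ and $w=u-v$. Suppose that $\liminf_{R\to\infty}(w)_{B_R}\le0$. Suppose also that*
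$$\int(A(\nabla u)-A(\nabla v))\cdot\nabla(\eta\,\psi(w))=0\tag{4.6}$$
*for all $\eta\in{\rm Lip}_c(X)$ and all bounded Lipschitz $\psi$ vanishing on $(-\infty,0]$. Then $w\le0$.*

*Proof.* Write $\mathcal D=\mathcal D(u,v)$. It suffices to prove that $\mathcal D=0$ a.e. on $\{2<w<3\}$. Indeed, applying this to positive multiples of $(u,v)$ gives $\nabla w_+=0$. Thus $w_+$ is constant, and the hypothesis on the means forces it to vanish.

*Step 1: normalization.* Write $G=|\nabla u|+|\nabla v|=G_1+G_2$ with $G_1,G_2\ge0$, $G_1\in L^p$ and $\|G_2\|_{\mathcal M}\le1$. Let $R\to\infty$ along a sequence with $(w)_{B_R}\le1/2$, and put
$$\kappa=(1+\|G_1\|_p^p)/H(R)\to0.$$
For each such $R$, replace $d$ by $d/R$ and $\mu$ by $\mu/\mu(B_R)$. Gradients, and $G_1,G_2$, are multiplied by $R$. The $\mathcal M$-norm is unchanged, and $p$-energies are divided by $H(R)$. Thus $\mu(B_1)=1$ and $\int G_1^p\le\kappa$. It remains to show that
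$$\int_{B_{1/2}\cap\{2<w<3\}}\mathcal D=o(\kappa).\tag{4.7}$$
All constants below are independent of $R$.

Take $s$ from (P2). Put $t=p-1$ if $p\ge2$, and $t=\max\{p-1,\,s(2-p)/(2-s)\}$ if $p<2$. Then $p-1\le t<s<p$, and
$$|\nabla w|^s\le C(\mathcal D+1+G^t).\tag{4.8}$$
For $p\ge2$ this follows from $|\nabla w|^p\le C\mathcal D$. For $p<2$, apply Young's inequality to
$$|\nabla w|^s=(G^{p-2}|\nabla w|^2)^{s/2}G^{(2-p)s/2}.$$

*Step 2: an Adams-type inequality* (compare [16]). Let $\omega=(1+G_2^t)\mu$. We claim that there is $\beta>0$ such that
$$\omega(\{\phi\ge1\})\le C\Big(\int|\nabla\phi|^s\Big)^{1+2\beta}\qquad(\phi\in N^{1,p}_0(B_1)).\tag{4.9}$$

Fix $s_1\in(t,s)$. Let $x\in B_1$ be a Lebesgue point with $\phi(x)\ge1$. Since $X$ is connected and unbounded, $\phi$ vanishes on a fixed proportion of $B(x,4)$. Telescoping over the radii $r_j=4\lambda2^{-j}$ and using (P2) gives
$$1\le C\sum_{j\ge0}r_j(|\nabla\phi|^s)_{B(x,r_j)}^{1/s}.$$
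So some term is at least $cr_j^{1-s_1/s}$. In other words, there is a ball $B^x=B(x,r)$ with $r\le4\lambda$ and
$$r^{-s_1}\mu(B^x)\le C\int_{B^x}|\nabla\phi|^s.$$
Put $I=\int|\nabla\phi|^s$. The lower mass bound in (P1) gives $r\le CI^{1/Q_\mu}$. The Morrey bound on $G_2$ then gives
$$\omega(5B^x)\le Cr^{-t}\mu(B^x)\le CI^{(s_1-t)/Q_\mu}\int_{B^x}|\nabla\phi|^s.$$
Since $\omega\ll\mu$, the covering lemma proves (4.9) with $2\beta=(s_1-t)/Q_\mu$.

*Step 3: the recursion.* For $j\ge0$, set
$$k_j=2-2^{-j},\quad\rho_j=\tfrac12+2^{-j-1},\quad E_j=B_{\rho_j}\cap\{w>k_j\},\quad Y_j=\omega(E_j).$$
Let $\zeta_j$ be a cutoff between $B_{\rho_{j+1}}$ and $B_{\rho_j}$ with $|\nabla\zeta_j|\le C2^j$. For $k_j<l\le3$, use (4.6) with $\eta=\zeta_j$ and $\psi(w)=\min\{1,(w-k_j)_+/(l-k_j)\}$. This gives
$$\int_{\{k_j<w<l\}}\zeta_j\mathcal D\le C2^j\int_{E_j}G^{p-1}.\tag{4.10}$$

Take $l=k_{j+1}$ and $\phi=\zeta_j\psi(w)$. Then $\phi=1$ on $E_{j+1}$. Also
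$$G^{p-1}\le1+G^t\le C(1+G_2^t+G_1^p).$$
By (4.8) and (4.10),
$$\int|\nabla\phi|^s\le C2^{js}\Big(\mu(E_j)+\int_{\{k_j<w<k_{j+1}\}}\zeta_j|\nabla w|^s\Big)\le C2^{j(s+1)}(Y_j+\kappa).$$
Hence (4.9) gives, for a constant $M>1$,
$$Y_{j+1}\le M^{j+1}(Y_j+\kappa)^{1+2\beta}.\tag{4.11}$$

Since $(w)_{B_1}\le1/2$, (P2) and (4.1) show that $\mu(E_0)\to0$. By Hölder's inequality,
$$Y_0\le\mu(E_0)+\mu(E_0)^{1-t/p}\to0.$$

*Step 4: stopping the iteration.* Fix $\varepsilon_0\in(0,1)$ such that
$$M^{j+1}2^{1+2\beta}\varepsilon_0^{\beta(1+\beta)^j}\le1\qquad\text{for all }j\ge0.$$
For large $R$, both $Y_0$ and $\kappa$ are at most $\varepsilon_0^{1+\beta}$. Choose $y_0\in[\varepsilon_0^{1+\beta},\varepsilon_0]$ and an integer $i\ge0$ so that the sequence $y_j=y_0^{(1+\beta)^j}$ satisfies $y_i=\kappa$.

By (4.11) and induction, $Y_j\le y_j$ for $j\le i+1$. In particular, $Y_{i+1}\le\kappa^{1+\beta}$. Also $(1+\beta)^i\le C\log(1/\kappa)$, so $2^i\le C(\log(1/\kappa))^C$.

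Finally, apply (4.10) with $j=i+1$ and $l=3$. Using Hölder's inequality for the term containing $G_1$, we get
$$\int_{B_{1/2}\cap\{2<w<3\}}\mathcal D\le C2^i\big(Y_{i+1}+\kappa^{1/p'}Y_{i+1}^{1/p}\big)\le C\big(\log\tfrac1\kappa\big)^C\kappa^{1+\beta/p}.$$
This proves (4.7). ∎

### 4.3. Completion of the proof

**The forward map.** Suppose that $|F|^{1/(p-1)}\le G_1+G_2$ with $G_1,G_2\ge0$. Split $F$ according to whether $G_1\ge G_2$. This writes $\operatorname{div}F$ as a sum of two terms, with $D^*$-norm at most $C\|G_1\|_p^{p-1}$ and $\mathcal N$-norm at most $C\|G_2\|_{\mathcal M}^{p-1}$ respectively. So $\Delta_p$ maps $\mathcal X$ into $\mathcal Y$, and $\|\Delta_pu\|_{\mathcal Y}\le C\|u\|_{\mathcal X}^{p-1}$. Continuity follows in the same way from
$$|A(\nabla u)-A(\nabla v)|^{1/(p-1)}\le\varepsilon|\nabla u|+C_\varepsilon|\nabla(u-v)|.$$

**Injectivity.** Suppose that $u,v\in\mathcal X$ have the same datum. Let $c\in[-\infty,\infty]$ be a limit point of $(u-v)_{B_R}$ as $R\to\infty$. Proposition 4.3 gives $u-v\le c'$ for every real $c'>c$. By symmetry, $u-v\ge c'$ for every real $c'<c$. So $c$ is finite and $u-v=c$.

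**The growth condition and the norm bound.** Let $u$ solve (N) with $f\in\mathcal Y$, and suppose $\liminf R^{-\gamma}(|u|)_{B_R}=0$. Lemma 2.1, (4.1) and (4.3) give $e_u(x_0,R)\to0$.

For any solution with $f\in\mathcal Y$ and $e_u(x_0,R)\to0$, Lemma 4.2 applies for every $\varepsilon$, so $u\in\mathcal X$. If $\varepsilon^{p-1}>\|f\|_{\mathcal Y}$, we can also arrange that $\|F\|_{p'}\le\varepsilon^{p-1}$. Hence $\|u\|_{\mathcal X}^{p-1}\le C\|f\|_{\mathcal Y}$.

**Surjectivity.** Let $f_i\to f$ in $\mathcal Y$, and suppose that each $f_i$ has a solution $u_i\in\mathcal X$. For each $r$ we have $\inf_{R\ge r}H(R)>0$, so
$$\sup_{R\ge r}n_{f_i}(x_0,R)\to\sup_{R\ge r}n_f(x_0,R).$$
By (4.3) and Lemma 2.2, a subsequence of $(u_i)$ converges in $N^{1,p}_{\rm loc}/\mathbb R$ to a solution $u$ with datum $f$. This limit satisfies (4.3). Thus $e_u(x_0,R)\to0$ and $u\in\mathcal X$. Taking $f_i\in D^*$ proves surjectivity.

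**Continuity of the inverse.** For an arbitrary sequence $f_i\to f$, the preceding argument and injectivity give $\nabla u_i\to\nabla u$ in $L^p_{\rm loc}$.

Fix $\varepsilon>0$. We can write $f=-\operatorname{div}F+g$ and $f_i=-\operatorname{div}F_i+g_i$, where $F_i\to F$ in $L^{p'}$ and $\|g\|_{\mathcal N},\|g_i\|_{\mathcal N}\le\varepsilon^{p-1}$ for large $i$. Choose $R$ so that $|F|^{p'}$ and all the $|F_i|^{p'}$ have integral at most $\varepsilon^p$ outside $B_R$.

Lemma 4.2 provides a single $R'$ such that, for large $i$,
$$\|(|\nabla u_i|+|\nabla u|)1_{X\setminus B_{R'}}\|_{L^p+\mathcal M}\le C\varepsilon.$$
Therefore $\limsup_i\|u_i-u\|_{\mathcal X}\le C\varepsilon$. ∎

## 5. Proof of Theorem C

For a function on $Z$, it suffices by doubling to estimate the $\mathcal N$-norm on balls centred on $Z$. For these, $h(B)\approx r^{-\theta p}\nu(B)$.

**Part 1.** The hypothesis implies $H(R)\to\infty$. Take a maximal $1$-separated set $\{z_i\}\subset Z$ and a Borel partition $\{Z_i\}$ of $Z$ with
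$$Z\cap B(z_i,1/2)\subset Z_i\subset B(z_i,1).$$
Let $P$ be the operator that takes $\nu$-averages on each $Z_i$. By Jensen's inequality and (P4),
$$\|\phi-P\phi\|_{L^p(\nu)}\le C[\phi]_\theta\le C\|\nabla\phi\|_p.$$
So if $\|f\|_{L^{p'}(\nu)}\le1$, then $\|f-Pf\|_*\le C$.

Next, $\|Pf\|_{L^{p'}(\nu)}\le1$. Also $\|Pf\|_\infty\le C$, because $\nu(Z_i)\ge c$. By (2.1) and the identity $p+p'=pp'$,
$$\frac{\|Pf\|_{*,B}^{p'}}{h(B)}\le C\,\frac{r^{\theta pp'}}{\nu(B)}\int_B|Pf|^{p'}\,d\nu\le C.$$
Here we use the volume hypothesis when $r\ge1$ and the bound on $\|Pf\|_\infty$ when $r<1$. Thus $L^{p'}(\nu)\hookrightarrow D^*+\mathcal N$.

Since $\nu(Z)=\infty$, compactly supported mean-zero functions are dense in $L^{p'}(\nu)$. They belong to $D^*$, as shown in Section 3. Hence $L^{p'}(\nu)\hookrightarrow\mathcal Y$.

**Part 2.** First let $Q>\theta p$. Define $1/p^*=1/p-\theta/Q$, and let $q_*$ be the conjugate of $p^*$. The condition on $q$ says that $q\ge q_*$.

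We recall the Hedberg-type proof of the fractional Sobolev inequality. For $\phi\in{\rm Lip}_c$, put
$$g(z)^p=\int|\phi(z)-\phi(z')|^p\,d(z,z')^{-Q-\theta p}\,d\nu(z').$$
Averaging over $B(z,r)$ gives
$$|\phi(z)|\le Cr^\theta g(z)+Cr^{-Q/p^*}\|\phi\|_{L^{p^*}(\nu)}.$$
Optimizing in $r$ and integrating yields $\|\phi\|_{L^{p^*}(\nu)}\le C[\phi]_\theta$. So $q$ is admissible, and
$$\|f\|_*\le C\|f\|_{L^{q_*}(\nu)},\qquad\|f\|_{\mathcal N}\le C\sup_Br^{\theta p-Q/q_*}\|f\|_{L^{q_*}(B,\nu)}.\tag{5.1}$$

Put $q_1=Q/(\theta p)$, so that $q_1>q_*$.

If $q\ge q_1$, we may assume $b=\theta p-Q/q$. Let $1/m=1/q_*-1/q$. Then $bm<Q$, so
$$\|(1+d(\cdot,x_0))^{-b}\|_{L^m(B,\nu)}\le Cr^{Q/m-b}=Cr^{Q/q_*-\theta p}.$$
Hölder's inequality and (5.1) give $L^q_b\hookrightarrow\mathcal N$.

If $q<q_1$, then $L^q_b\hookrightarrow L^q\hookrightarrow L^{q_*}+L^{q_1}\hookrightarrow D^*+\mathcal N$.

In both cases, compactly supported functions are dense and lie in $D^*$. So $L^q_b\hookrightarrow\mathcal Y$.

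Now let $Q\le\theta p$. For $\theta'<Q/p$ and $\phi$ vanishing off $B$, (2.1) gives
$$[\phi]_{\theta'}\le C\big([\phi]_\theta+\|\phi\|_{L^p(\nu)}\big)\le C_B\|\nabla\phi\|_p.$$
The Sobolev inequality with $\theta'$ close to $Q/p$ shows that every $q>1$ is admissible.

Finally, $b+Q/q>Q$ means $bq'>Q$. In that case $L^q_b\hookrightarrow L^1$ by Hölder's inequality. ∎

## 6. The fractional $p$-Laplacian

Call $u\in N^{1,p}_{\rm loc}(X)$ a *harmonic extension* of $Tu$ if $\int A(\nabla u)\cdot\nabla\phi=0$ for all compactly supported $\phi\in N^{1,p}(X)$ with $T\phi=0$. As in [1], set
$$\langle(-\Delta_p)^\theta Tu,\,T\phi\rangle=\int A(\nabla u)\cdot\nabla\phi.$$
For this to define an operator on traces of infinite energy, the extension must be unique.

**Proposition 6.1.** *Let $u,v$ be harmonic extensions with $Tu\le Tv$. Suppose that both lie in $\mathcal T$, or that both lie in $\mathcal X$ and $H(R)\to\infty$. Then $u\le v$.*

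*Proof.* If $T\phi\le0$, then (2.1) applied to $\phi^R$ gives
$$(\phi)_{B_{2R}}\le CH(R)^{-1/p}\|\nabla\phi\|_{L^p(B_{2\lambda R})}.\tag{6.1}$$

In the case of $\mathcal X$, (6.1) and (4.1) give $\limsup_R(u-v)_{B_R}\le0$. The test functions in (4.6) have zero trace, so Proposition 4.3 applies.

In the case of $\mathcal T$, put $\phi=\min\{1,([u]_k-[v]_k)_+\}$, which has zero trace. By (6.1) and (2.3), $\nabla(\eta_R\phi)$ is bounded in $L^p$. It therefore converges weakly to $\nabla\phi$. With $S_k$ and $W$ as in Section 3, testing with $S_k\eta_R\phi$ gives
$$\int_{\{0<u-v<1\}}S_k\mathcal D(u,v)\le\int|W||\nabla S_k|\to0.$$
So $\min\{1,(u-v)_+\}$ is constant. Its trace is zero, so it vanishes. ∎

Thus $(-\Delta_p)^\theta$ is single-valued on traces of harmonic extensions in either class, and it extends the operator of [1]. Solutions of (N) with data in $L^q_{\rm loc}(\nu)$, $q$ admissible, are harmonic extensions. Consequently:

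*For every datum covered by Theorem A or Theorem C, the equation $(-\Delta_p)^\theta\varphi=f$ has a solution in the corresponding trace class, unique up to a constant.*

By (P4), this solution depends continuously on $f$, modulo constants, in the local Besov topology.

## 7. Proof of Theorem D

We glue copies of a tree in the manner of Laakso [17]. The $m$-th gluing creates an antisymmetric mode that carries a distant source back to a fixed ball with little loss per scale.

Put $a=2^{1/Q}$ and $\rho=a^{Q-\theta p}$. By hypothesis, we can choose $\Lambda$ and then $K\ge1$ so that
$$\max\{1,\rho\}<\Lambda<a^{Q-b-Q/q},\qquad\Big(\frac\rho\Lambda\Big)^{\frac1{p-1}}+\Big(\frac1{K(\Lambda-1)}\Big)^{\frac1{p-1}}\le1.\tag{7.1}$$

### 7.1. The base tree

Take the tree in which each vertex has a level $k\in\mathbb Z$, one parent of level $k+1$, and two children of level $k-1$. Give each edge from level $k$ to level $k-1$ length $a^k$ and constant measure density $a^{k(Q+\Theta-1)}$.

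Completing the tree adds the set $Z_0$ of downward ends. Let $\nu_0$ give mass $2^k$ to the ends below each vertex of level $k$. Then $(Z_0,\nu_0)$ is $Q$-regular.

Fix an upward ray $\Sigma=o_0o_1o_2\cdots$, with $o_k$ of level $k$, and identify it isometrically with $[0,\infty)$. For $k\ge1$, let $o_k'$ be the child of $o_k$ that is not on $\Sigma$. Multiply the density on $\Sigma$ by $K$.

Put $\delta_m=2^{-2^m}$ for $m\ge1$. At each point of $\delta_m\mathbb N_0\setminus\bigcup_{j<m}\delta_j\mathbb N_0\subset\Sigma$, attach a segment of length $\delta_{m+1}=\delta_m^2$, called a *tooth*. Teeth rooted in $[o_k,o_{k+1})$ get density $a^{k(Q+\Theta-1)}$.

Call the resulting complete tree $(Y,\mu_Y)$. Let $\pi:Y\to\Sigma$ be the nearest-point projection, and let $\ell={\rm dist}(\cdot,Z_0)$. Then $\ell\ge1$ on $\Sigma$, and the density is comparable to $\ell^{Q+\Theta-1}$. "Upward" means towards the infinite end of $\Sigma$.

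The teeth have total length at most $Cr$ inside any ball of radius $r$. Indeed, at most three teeth with $\delta_m\ge r$ meet the ball, and the others contribute at most $3r\sum_m\delta_m$. It follows that
$$\mu_Y(B_Y(y,r))\approx r\,(r+\ell(y))^{Q+\Theta-1}.\tag{7.2}$$
For $r\le\ell(y)/2$, this holds because the ball has total length comparable to $r$. For larger $r$, use that the part of $Y$ below a vertex of level $k$ has measure comparable to $\sum_{j\le k}2^{k-j}a^{j(Q+\Theta)}\approx a^{k(Q+\Theta)}$. In particular, $\mu_Y$ is doubling.

If $z$ lies above $y$, then $\ell(z)\approx\ell(y)+d(y,z)$. Every arc goes first up and then down. Therefore, whenever $\ell(w)\ge c\,d(y,w)$,
$$\ell(z)\approx\ell(y)+d(y,z)\qquad\text{for all }z\in[y,w].\tag{7.3}$$
Splitting such an arc dyadically and using (7.2) gives, for $g\ge0$,
$$\int_{[y,w]}g\,ds\le CL\,M_Lg(y),\qquad L=d(y,w).\tag{7.4}$$
Here $M_L$ is the centred maximal operator on $Y$ with radii at most $L$.

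### 7.2. The space

Let $2\le k_1<N_1<k_2<N_2<\cdots$ be integers, to be chosen later. Let $U_m$ be the bounded open set of those $y\in Y$ for which one of the following holds:

- **(i)** $\pi(y)\le o_{k_m}$ and ${\rm dist}(y,\Sigma)<\delta_{m+1}$;
- **(ii)** $o_{k_m}<\pi(y)<o_{N_m+1}$, and $y$ is not at or below any $o_k'$ with $k_m<k<N_m$.

The set $S_m\subset Z_0$ of ends below $o'_{N_m}$ is contained in $U_m$. Put $d_m={\rm dist}(\cdot,Y\setminus U_m)$. We need two properties.

**(S)** *For all $y$ and $r>0$, at most $C$ indices $m$ satisfy $r\le d_m(y)<2r$. Hence $\sum_{m:\,d_m(y)\le r}d_m(y)\le Cr$.*

For a given $y$, (ii) holds for at most one $m$. If (i) holds for $m$, a nearby tooth gives $d_m(y)\le2\delta_m$. If (i) also holds for a larger index, then $d_m(y)\ge\delta_{m+1}/2$. So all but two of the nonzero numbers $d_m(y)$ lie in $[\delta_{m+1}/2,2\delta_m]$. This proves (S).

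**(W)** *If $y\in U_m$ and $w$ is a nearest point of $Y\setminus U_m$, then $\ell(w)\ge c\,d(y,w)$.*

In case (i), $d(y,w)\le1/2$ and $\ell(w)\ge1/4$. In case (ii), suppose $\pi(y)\in[o_k,o_{k+1})$. Since $o'_{k-1}\notin U_m$, we have $d(y,w)\le Ca^k$ and $\pi(w)\ge o_{k-2}$. Every $w\in\partial U_m$ satisfies $\ell(w)\approx\ell(\pi(w))$. Hence $\ell(w)\ge ca^k$, which proves (W).

Let $\Xi=\{-1,1\}^{\mathbb N}$, with the uniform product measure $\mathbb P$. Define
$$\iota:Y\times\Xi\to Y\times\ell^\infty,\qquad\iota(y,\xi)=\big(y,(\xi_md_m(y))_m\big).$$
Let $X$ be the image of $\iota$, with the maximum metric. Set
$$Z=\iota(Z_0\times\Xi),\quad\Omega=X\setminus Z,\quad\mu=\iota_*(\mu_Y\times\mathbb P),\quad\nu=\iota_*(\nu_0\times\mathbb P).$$
Choose $x_0\in Z$ below $o_0$.

Since $d_m\to0$ uniformly on bounded sets, $\iota$ is continuous and $X$ is proper. Each *sheet* $\iota(\cdot,\xi)$ is an isometric copy of $Y$, and ${\rm dist}(\iota(y,\xi),Z)=\ell(y)$. The flip $\sigma_m$ of $\xi_m$ induces a measure-preserving isometry of $X$, which is the identity outside a bounded set. For a function $u$ on $X$, write $\tilde u=u\circ\iota$.

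**Doubling and (H2).** For $x=\iota(y,\xi)$ and $r>0$, let $I=\{m:d_m(y)\ge r\}$. Let $\mathcal C$ be the cylinder of sequences that agree with $\xi$ on $I$. From the definition of the metric,
$$\iota^{-1}B(x,r)\subset B_Y(y,r)\times\mathcal C\subset\iota^{-1}B(x,3r).\tag{7.5}$$
The middle set has measure $2^{-\#I}\mu_Y(B_Y(y,r))$. By (S), $\mu$ is doubling.

If $y\in Z_0$, then $\#I\le1$. So $\mu(B(x,r))\approx r^{Q+\Theta}$ and $\nu(B(x,r))\approx r^Q$. This gives (H2) and $Q$-regularity.

**The Poincaré inequality.** It suffices to consider a Lipschitz $u$ with an upper gradient $g$ (see [12]). Let $y'\in B_Y(y,r)$.

The sheets $\xi'$ and $\sigma_m\xi'$ agree off $U_m$. For $m\notin I$ we have $d_m(y')<2r$, so (W) and (7.4) give
$$|\tilde u(y',\xi')-\tilde u(y',\sigma_m\xi')|\le Cd_m(y')\big(M_{2r}\tilde g(y',\xi')+M_{2r}\tilde g(y',\sigma_m\xi')\big).$$
Let bars denote averages over $\mathcal C$. Averaging out the coordinates $m\notin I$ one at a time and using (S), we obtain
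$$\overline{|\tilde u-\bar u|}(y')\le Cr\,\overline{M_{2r}\tilde g}(y').$$
The point $w$ at distance $r$ above $y$ also lies above $y'$. So (7.4) gives
$$|\bar u(y')-\bar u(w)|\le Cr\,\overline{M_{2r}\tilde g}(y').$$
Average these two bounds over $y'\in B_Y(y,r)$ and apply the maximal theorem in $L^p(Y)$. Since $\iota(B_Y(y,3r)\times\mathcal C)\subset B(x,5r)$, (7.5) yields
$$(|u-\bar u(w)|)_{B(x,r)}\le Cr\,(g^p)_{B(x,5r)}^{1/p}.$$
This proves (H1).

**Uniformity.** Take two points of $\Omega$ at distance $r$. Move each upward by $r$ within a sheet. Along these two arcs, $\ell$ is at least a constant times the distance travelled. The new points $\iota(y,\xi)$ and $\iota(y',\xi')$ are at distance at most $3r$ and satisfy $\ell\ge cr$.

If $\xi_m\ne\xi_m'$, then $d_m(y)\le3r$. For each such $m$ in turn, travel from $y$ to a nearest point of $Y\setminus U_m$ and return in the flipped sheet. By (S), these loops concatenate to a curve of length at most $Cr$, ending at $\iota(y,\xi')$. Then follow $[y,y']$ in the sheet $\xi'$. By (W) and (7.3), $\ell\ge cr$ on this whole middle portion. This proves (H0).

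**The gradient.** Let $\partial$ denote the upward derivative on $Y$. Let $\zeta$ be a $1$-Lipschitz function on $Y$ with $\partial\zeta=1$, regarded as a function on $X$. By Fubini's theorem, its minimal weak upper gradient is $1$. Take any Cheeger structure on $X$ and rescale its inner product so that $|\nabla\zeta|=1$.

We claim that $\nabla u=\partial\tilde u\,\nabla\zeta$. For Lipschitz $u$, define $u^{(m)}$ by replacing $\xi_j$ with $1$ for all $j>m$. These functions are uniformly Lipschitz and converge locally uniformly to $u$.

Over a single edge or tooth, with $\xi_1,\dots,\xi_m$ fixed, $u^{(m)}$ is a Lipschitz function of $\zeta$. So the claim holds for $u^{(m)}$, by locality and the chain rule. It passes to $u$ by weak convergence, and to $N^{1,p}_{\rm loc}$ by density. Thus
$$\int A(\nabla u)\cdot\nabla\phi\,d\mu=\iint A(\partial\tilde u)\,\partial\tilde\phi\,d\mu_Y\,d\mathbb P.\tag{7.6}$$

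### 7.3. Every solution is large

Define $f_m$ on $Z$ by
$$\tilde f_m(y,\xi)=c_m\xi_m1_{S_m}(y),\qquad c_m=m^{-1}a^{-N_m(b+Q/q)}.$$
It is bounded, compactly supported and of mean zero, and $\|f_m\|_{L^q_b}\le C/m$. Let $u$ be *any* solution with datum $f_m$.

**Reduction to a network.** For $j\ne m$, (7.6) shows that $u\circ\sigma_j$ solves the same equation. The difference $u-u\circ\sigma_j$ has compact support. Testing with it shows that it vanishes.

By the zero–one law, $\tilde u(y,\xi)=u_{\xi_m}(y)$ for two functions $u_\pm$. On almost every sheet, $u$ is absolutely continuous along each edge and tooth. Hence so are $u_\pm$, and they agree off $U_m$.

For each subsegment of an edge or tooth, there is $\varphi\in{\rm Lip}_c(Y)$ whose derivative $\partial\varphi$ is the indicator of that subsegment. Testing with $\varphi(y)$ gives $A(\partial u_+)+A(\partial u_-)=0$.

So $V=(u_+-u_-)/2$ satisfies $\partial u_\pm=\pm\partial V$ and vanishes off $U_m$. Testing with $\xi_m\varphi(y)$ gives
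$$\int_YA(\partial V)\,\partial\varphi\,d\mu_Y=c_m\int_{S_m}\varphi\,d\nu_0\tag{7.7}$$
for every Lipschitz $\varphi$ vanishing off $U_m$.

Equation (7.7) is Kirchhoff's law for the upward flux, which is the density times $A(\partial V)$. Teeth contained in $U_m$ carry no flux. Apart from these and the branch containing $S_m$, the set $U_m\setminus\Sigma$ consists of finitely many segments. Each joins a point $o\in\Sigma$ to a point where $V=0$. Such a segment adds
$$\text{density}\times\text{length}^{1-p}\times A(V(o))$$
to the upward flux along $\Sigma$.

Starting at $o_0$, these rules determine $V$ and the flux on $[o_0,o_{N_m}]$ from the single value $V(o_0)$. Both have the sign of $V(o_0)$, and both are homogeneous in it.

Let $V_k=V(o_k)$, and let $F_k$ be the flux on $[o_k,o_{k+1}]$. Since $V_{N_m+1}=0$, the balance at $o_{N_m}$ is
$$c_m\nu_0(S_m)=F_{N_m-1}+K\rho^{N_m+1}A(V_{N_m}).\tag{7.8}$$
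In particular, $V_0>0$.

**Growth along the ray.** Put $P_k=\rho^kV_k^{p-1}$. The rules above give
$$P_{k+1}^{\frac1{p-1}}=(\rho P_k)^{\frac1{p-1}}+(F_k/K)^{\frac1{p-1}}\qquad(k_m\le k<N_m),$$
$$F_k=F_{k-1}+P_k\qquad(k_m<k<N_m).$$

The network up to $o_{k_m}$ depends only on $m$ and $k_m$. So there is a constant $C_m$, *independent of $N_m$*, such that the bounds
$$P_k\le C_mV_0^{p-1}\Lambda^k,\qquad F_k\le C_mV_0^{p-1}\frac{\Lambda^{k+1}}{\Lambda-1}$$
hold at $k=k_m$. By (7.1) and induction, they persist up to $P_{N_m}$ and $F_{N_m-1}$.

Since $\nu_0(S_m)=\frac12a^{QN_m}$, (7.8) gives
$$V_0^{p-1}\ge\frac c{mC_m}\Big(\frac{a^{Q-b-Q/q}}\Lambda\Big)^{N_m}.$$
The ratio in parentheses exceeds $1$. Choose $k_1=2$ and $k_{m+1}=N_m+1$, and at each stage take $N_m$ so large that this bound forces $V_0\ge m$.

On the tooth at $o_0$, which has density $1$, the function $V$ falls from $V_0$ to $0$ over a length less than $1$. So $\int_B|\nabla u|^p\ge m^p$ for a fixed ball $B$. This proves part 1.

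**Nonexistence for $p=2$.** The reduction above, applied with zero datum, shows that every solution of $\Delta_pu=0$ on $X$ is constant.

Suppose that $p=2$ and every $f\in L^q_b$ has a solution. Then $f\mapsto u$ is a well-defined linear map from the Banach space $L^q_b$ to the Fréchet space $N^{1,2}_{\rm loc}(X)/\mathbb R$. Its graph is closed, by (N). So it is continuous, which contradicts part 1. ∎
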